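\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{\Large\bfseries The Probability That the Leading Eigenvalue is Real for\\
Real Ginibre Matrices and Random Matrix Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract}
The eigenvalue of largest modulus of an $N\times N$ real Ginibre matrix is shown to be real with probability asymptotic to $(\pi/(2N))^{1/4}$. For the eigenvalue of largest real part the probability is asymptotic to $\sqrt{\pi/2}\,(\log N/(8N))^{1/8}$. The first result is a case of a law for products $X$ of real Ginibre matrices and truncated Haar orthogonal matrices, which holds uniformly in the number of factors and the truncations as the variance of $\log\|Xe_1\|$ tends to zero. It is derived from a determinant formula valid for each $N$.

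\section{Introduction}

The eigenvalue of largest modulus of a generic $N\times N$ real matrix is either real or one of a conjugate pair. For a random matrix $X$ one can therefore ask for the probability $p_N^X$ that it is real. One can likewise ask for the probability $\tilde p_N^X$ that the eigenvalue of largest real part is real.

Both quantities arise in the stability theory of large systems, where $X$ models the Jacobian at an equilibrium \cite{May72}. The leading eigenvalue decides how stability is lost as the coupling grows. A conjugate pair gives a Hopf or Neimark--Sacker bifurcation, while a real eigenvalue gives a stationary or period doubling bifurcation. Discrete time leads to $p_N^X$, and continuous time to $\tilde p_N^X$. For the real Ginibre ensemble, whose entries are independent standard Gaussians, Albers and Sprott \cite{AS06} found numerically that $p_N^X$ decays like a power of $N$. The decay is much slower than that of the expected proportion of real eigenvalues, which is asymptotic to $\sqrt{2/(\pi N)}$ \cite{EKS94}. Simulations for the continuous time problem appear in \cite{DJ25}.

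On the probabilistic side, the real Ginibre eigenvalues form a Pfaffian point process \cite{FN07,SW08,BS09}. Rider and Sinclair \cite{RS14} found the limit laws of the spectral radius and of the largest real eigenvalue (for the latter see also \cite{PTZ17}), and they proved that $p_N^X\to0$. The limit law of the largest real part \cite{CESX22} similarly implies $\tilde p_N^X\to0$. These laws do not determine the rates, which depend on the joint behaviour of real and complex eigenvalues on a rare event. To our knowledge the rates have remained open, and the recent paper \cite{Ma26} describes the speed of decay as not yet understood.

The same question for a periodic orbit concerns a product of random matrices. Multiplication favours real eigenvalues \cite{La13}, and the probability of a given number of them is known for products of Ginibre matrices \cite{FI16} and of truncated orthogonal matrices \cite{FK18,FIK20}. Those counts do not say which eigenvalue leads.

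Our purpose is to determine the rates, together with their constants. For a real Ginibre matrix we prove
\begin{equation}\label{main1}
p_N^X\sim\Big({\pi\over 2N}\Big)^{1/4},\qquad
\tilde p_N^X\sim\sqrt{\pi\over2}\,\Big({\log N\over 8N}\Big)^{1/8}.
\end{equation}
For a product of any number of Ginibre and truncated orthogonal factors we prove
\begin{equation}\label{main2}
p_N^X\sim\gamma\,(\pi\sigma^2)^{1/4}\qquad\text{as}\quad
\sigma^2={\rm Var}\,\log\|Xe_1\|\to0 .
\end{equation}
Here $\gamma$ is an explicit function of the total number of deleted rows. It tends to $1$ as that number grows, and it equals $1$ if some factor is Gaussian.

Section \ref{S2} expresses $p_N^X$ through a determinant whose entries involve only pairs of independent scalar variables. The complicated weight of the complex eigenvalues is eliminated by an identity for $2\times2$ matrices. In Section \ref{S3} the determinant is shown to be almost triangular, which gives \eqref{main2} (Theorem \ref{T1}). Section \ref{S4} treats the rightmost eigenvalue (Theorem \ref{T2}), and Section \ref{S5} lists some special cases.

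\section{The Probability $p_N^X$ for Random Matrix Products}\label{S2}

\subsection{Elimination of the complex weight}

Let $N\ge2$, $m\ge1$ and $L_1,\dots,L_m\in\{1,2,\dots\}\cup\{\infty\}$. We consider
\begin{equation}\label{X}
X=D_1D_2\cdots D_m
\end{equation}
with independent $N\times N$ factors. For finite $L_i$, the factor $D_i$ is the top left block of a Haar distributed element of $O(N+L_i)$. For $L_i=\infty$ it is a real Ginibre matrix.

Let $w$ be the even function which on $(0,\infty)$ is the Mellin convolution of the $m$ functions $(1-x^2)^{L_i/2-1}\chi_{x<1}$, with $e^{-x^2/2}$ used when $L_i=\infty$. This is the real eigenvalue weight of \cite{FI16,FK18}, up to a constant. For real $n>0$ let $\xi_n>0$ have density
\begin{equation}\label{fn}
f_n(x)={x^{n-1}w(x)\over M_n},\qquad M_n=\int_0^\infty x^{n-1}w(x)\,dx,
\end{equation}
and distribution function $F_n$. Variables with distinct indices are taken to be independent. Equivalently, $\xi_n=\prod_i\xi_{n,i}$ with independent factors, where $\xi_{n,i}^2$ has the ${\rm Beta}(n/2,L_i/2)$ law, or the $\chi^2_n$ law if $L_i=\infty$. In particular $\xi_N$ is distributed as $\|Xe_1\|$. By \eqref{fn}, $\xi_n$ is stochastically increasing in $n$.

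We use the following known consequence of the generalised real Schur decomposition. On the event that there are $k$ real eigenvalues $\lambda_j$, and $l=(N-k)/2$ eigenvalues $z_j$ in the upper half plane, their joint law is
\begin{equation}\label{jpdf}
{C_N\over k!\,l!}\,\big|\Delta(\lambda_1,\dots,\lambda_k,\bar z_1,z_1,\dots,\bar z_l,z_l)\big|
\prod_{j=1}^k w(\lambda_j)\,d\lambda_j\prod_{j=1}^l\omega(dz_j).
\end{equation}
Here $\Delta(\zeta)=\prod_{i<j}(\zeta_j-\zeta_i)$, the constant $C_N$ does not depend on $k$, and the measure $\omega$ depends on neither $k$ nor $N$. See \cite{LS91,Ed97,KSZ10} for one factor and \cite{IK14,FI16,FIK20} for products. Since $-X$ has the law of $X$, the measure $\omega$ is invariant under $z\mapsto-\bar z$. Its explicit form is not needed, because of the next identity.

\begin{prop}\label{P1}
Let $d$ be a positive odd integer and let $g$ be measurable and bounded by a polynomial. Then
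\begin{equation}\label{sum}
\int g(|z|^2)\,\im(z^d)\,\omega(dz)=2\iint_{0<x<y}g(xy)\,x^d\,w(x)w(y)\,dx\,dy .
\end{equation}
\end{prop}

\begin{proof}
Take $N=2$ and let $\zeta_1,\zeta_2$ be the eigenvalues of $X$. The law of $X$ is invariant under multiplication by $O(2)$ on either side. Hence $\PP(\det X<0)=1/2$, which by \eqref{jpdf} gives $C_2=1/(4M_1M_2)$. We compute in two ways
$$
I=\EE\Big[g(\det X)\,{\zeta_1^d-\zeta_2^d\over\zeta_1-\zeta_2}\,\chi_{\det X>0}\Big].
$$
First, \eqref{jpdf} gives
\begin{equation}\label{I1}
{I\over2C_2}=\iint_{0<x<y}g(xy)(y^d-x^d)w(x)w(y)\,dx\,dy+\int g(|z|^2)\,\im(z^d)\,\omega(dz).
\end{equation}

Second, $(\zeta_1^d-\zeta_2^d)/(\zeta_1-\zeta_2)$ is the trace of $P\mapsto P\circ X$ on homogeneous polynomials of the even degree $d-1$. Replace $X$ by $OX$ and average over $O\in SO(2)$. The map becomes the rank one map which sends $P$ to its mean on the unit circle times the polynomial $v\mapsto\|Xv\|^{d-1}$. Its trace is the mean of $\|Xv\|^{d-1}$ over unit vectors $v$. By right invariance this may be replaced by $\|Xe_1\|^{d-1}$ inside the expectation.

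The pair $(\|Xe_1\|,|\det X|/\|Xe_1\|)$ is the diagonal of the triangular factor in the QR decomposition of $X$, and is distributed as $(\xi_2,\xi_1)$. For one factor this is Bartlett's decomposition or its beta analogue. For a product, orthogonal invariance shows that independent copies of these diagonals multiply. The sign of $\det X$ is uniform and independent of the pair. Therefore
\begin{equation}\label{I2}
I=\tfrac12\,\EE\big[g(\xi_1\xi_2)\xi_2^{d-1}\big]
=2C_2\iint_{x,y>0}g(xy)\,y^d\,w(x)w(y)\,dx\,dy .
\end{equation}
Comparison of \eqref{I1} and \eqref{I2} gives \eqref{sum}.
\end{proof}

\subsection{Determinant formula}

Let $G(r,r')$ be the probability that all real eigenvalues have modulus at most $r$, and all other eigenvalues have modulus at most $r'$. Put $h(r)=\partial_rG(r,r')|_{r'=r}$. Conditioning on the largest modulus of a real eigenvalue shows that $h(r)\,dr$ is the probability that the leading eigenvalue is real and has modulus in $dr$. Thus
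\begin{equation}\label{ph}
p_N^X=\int_0^\infty h(r)\,dr .
\end{equation}

\begin{prop}\label{P2}
Let $j$ run over the odd elements, and $k$ over the even elements, of the set $\{1,\dots,2\lceil N/2\rceil\}$. Then $G(r,r')=\det[\alpha_{jk}]$, where for $k\le N$
\begin{equation}\label{alpha}
\alpha_{jk}=\PP(\xi_j<\xi_k\le r)+\EE\Big[\big(\chi_{j<k}-\chi_{\xi_j<\xi_k}\big)\,\chi_{\xi_j\xi_k\le r'^2}\Big],
\end{equation}
while for $N$ odd $\alpha_{j,N+1}=F_j(r)$.
\end{prop}

\begin{proof}
We apply to \eqref{jpdf} Sinclair's extension \cite{Si07} of de Bruijn's formula \cite{dB55}, which holds for general weights. For $N$ even it states that $G(r,r')$ is a constant multiple of $\Pf[A_{jk}]_{j,k=1}^N$, where
$$
A_{jk}=\int_{-r}^r\!\int_{-r}^r\sgn(y-x)\,x^{j-1}y^{k-1}w(x)w(y)\,dx\,dy
+2\int_{|z|\le r'}\im(\bar z^{j-1}z^{k-1})\,\omega(dz).
$$
For $N$ odd the matrix is bordered by $A_{j,N+1}=\int_{-r}^rx^{j-1}w(x)\,dx$.

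The symmetries of $w$ and $\omega$ give $A_{jk}=0$ when $j-k$ is even. As in \cite{FN07,FK18}, the Pfaffian is then, up to sign, the determinant of the block with $j$ odd and $k$ even.

In that block, summing over the signs of $x$ and $y$ turns the first integral into $4M_jM_k\PP(\xi_j<\xi_k\le r)$. By \eqref{sum} with $d=|k-j|$, the second term is
$$
4M_jM_k\times\begin{cases}
\phantom{-}\PP(\xi_k<\xi_j,\ \xi_j\xi_k\le r'^2),&j<k,\\
-\PP(\xi_j<\xi_k,\ \xi_j\xi_k\le r'^2),&j>k.
\end{cases}
$$
The border is $2M_jF_j(r)$. Hence $G$ is a constant multiple of $\det[\alpha_{jk}]$. At $r=r'=\infty$ we have $\alpha_{jk}=\chi_{j<k}$, so the constant is $1$.
\end{proof}

\begin{remark}
The value $G(\infty,0)$ is the probability that the whole spectrum is real, and in that case Proposition \ref{P2} reduces to the determinant of \cite{FK18}.
\end{remark}

\section{Asymptotic Evaluation of the Determinant}\label{S3}

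Write $\mu(n)$ and $\sigma^2(n)$ for the mean and variance of $\log\xi_n$. They are the first two derivatives of the convex function $\log M_n$. Set
$$
\mu=\mu(N),\qquad\sigma=\sigma(N),\qquad u=u(r)=\PP(\xi_N>r).
$$
The letters $c,C$ denote positive absolute constants, which may change from line to line.

\subsection{Reduction to a product}

\begin{prop}\label{P3}
Suppose that $\log r\ge\mu$ and $u\le1/20$, and let
$$
\Pi(r)=\prod_{j\ {\rm odd},\ j<N}\PP(\xi_j\xi_{j+1}\le r^2).
$$
Then, with absolute implied constants,
\begin{equation}\label{prod}
G(r,r)=\Pi(r)\,(1+O(u)),\qquad h(r)=f_N(r)\,\Pi(r)\,(1+O(u)).
\end{equation}
\end{prop}

\begin{proof}
For $n\le N-1$, convexity gives $M_{n+1}/M_n\le e^\mu\le r$. Since $f_{n+1}(y)=yf_n(y)M_n/M_{n+1}$, it follows that
\begin{equation}\label{mono}
f_1(y)\le f_2(y)\le\dots\le f_N(y)\qquad(y\ge r).
\end{equation}
At $r'=r$, formula \eqref{alpha} becomes $\alpha_{jk}=\chi_{j<k}(1-b_{jk})-v_{jk}$, where
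$$
b_{jk}=\PP(\xi_j\xi_k>r^2),\qquad
v_{jk}=\PP(\xi_k>r,\ \xi_j\xi_k\le r^2)=\int_r^\infty f_k(y)F_j(r^2/y)\,dy .
$$
For $N$ odd the last column has the same form, with $b_{j,N+1}=0$ and $v_{j,N+1}=1-F_j(r)$.

Let $\nabla$ be the operation which subtracts from each row the next row, and leaves the last row alone. It preserves determinants and sends $[\chi_{j<k}]$ to the identity. With $\alpha=[\alpha_{jk}]$ we thus have
$$
\nabla\alpha=\mathbb I-U-V,\qquad U=\nabla[\chi_{j<k}b_{jk}],\qquad V=\nabla[v_{jk}].
$$
We use the $\ell^1$ operator norm $\|B\|=\max_k\sum_j|B_{jk}|$ and the norm $\|B\|_*=\sum_j\max_k|B_{jk}|$. Directly from the definitions,
$$
\|B\|\le\|B\|_*,\qquad\|BB'\|_*\le\|B\|_*\|B'\|,\qquad|\tr B^n|\le\|B\|_*^n .
$$

The matrix $U$ is upper triangular with diagonal entries $b_{j,j+1}$, so $\det(\mathbb I-U)=\Pi(r)$. The numbers $b_{jk}$ increase with $j$ and are at most $2u$. The absolute column sums therefore telescope, giving $\|U\|\le4u$.

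The entries of the vector $\nabla[F_j(x)]$ are non-negative and sum to $F_1(x)\le1$. By \eqref{mono}, for all $k\le N$,
$$
0\le V_{jk}\le\int_r^\infty f_N(y)\,\big(\nabla[F_i(r^2/y)]\big)_j\,dy ,
$$
and these bounds sum over $j$ to at most $u$. The extra column for $N$ odd has $\ell^1$ norm at most $2u$, again by telescoping. Hence $\|V\|_*\le3u$, and $\|V(\mathbb I-U)^{-1}\|_*\le6u$. Expanding the logarithm of the determinant in traces gives
$$
\det\alpha=\Pi(r)\det\big(\mathbb I-V(\mathbb I-U)^{-1}\big)=\Pi(r)(1+O(u)).
$$
This is the first assertion. We also see that $B=(\nabla\alpha)^{-1}$ satisfies $\|B-\mathbb I\|=O(u)$.

For the second assertion, note that $\partial_r\alpha_{jk}=F_j(r)f_k(r)$ for $k\le N$, with $r'$ held fixed. Let $e$ be the last coordinate vector. If $N$ is even, then
$$
h(r)=\det\alpha\cdot[f_k(r)]^T\,B\,\nabla[F_j(r)] .
$$
Here $\|\nabla[F_j(r)]-e\|_1\le2u$. By \eqref{mono} the largest entry of $[f_k(r)]$ is its last entry $f_N(r)$, and the assertion follows.

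If $N$ is odd, the derivative of each column with $k<N$ is a multiple of the last column, and contributes nothing. So
$$
h(r)=\det\alpha\cdot e^T\,B\,\nabla[f_j(r)] .
$$
The vector $\nabla[f_j(r)]$ has last entry $f_N(r)$, and its $\ell^1$ norm is at most $2f_N(r)$ by \eqref{mono}. The assertion follows in this case too.
\end{proof}

\begin{remark}
Kostlan \cite{Ko92} showed that the set of moduli of complex Ginibre eigenvalues is distributed as a set of independent variables. The first formula in \eqref{prod} is an approximate real counterpart for the spectral radius.
\end{remark}

\subsection{The limit $\sigma\to0$}

Put $L=L_1+\dots+L_m$ and $a=L/2$, and define
$$
\gamma=\Big({\Gamma(a+3/2)\over\sqrt a\,\Gamma(a+1)}\Big)^{1/2},
$$
with $\gamma=1$ for $a=\infty$. Then $c\le\gamma\le C$, and $\gamma\to1$ as $a\to\infty$.

\begin{thm}\label{T1}
Let $N,m,L_1,\dots,L_m$ vary in any way such that $\sigma\to0$. Then the product \eqref{X} satisfies
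$$
p_N^X\sim\gamma\,(\pi\sigma^2)^{1/4}.
$$
\end{thm}

\begin{proof}
\emph{Cumulants.} Up to a factor exponential in $n$, the moment $M_n$ is the product over $i$ of $\Gamma(n/2)/\Gamma((n+L_i)/2)$, the denominator being omitted when $L_i=\infty$. The integral formula for the polygamma functions gives the cumulants of $\log\xi_n$ of order $p\ge2$ as
\begin{equation}\label{cum}
c_p(n)=(-1)^p\int_0^\infty y^{p-1}e^{-ny}\phi(y)\,dy,\qquad
\phi(y)=\sum_{i=1}^m{1-e^{-L_iy}\over1-e^{-2y}} .
\end{equation}
In particular $n^2\sigma^2(n)=\int_0^\infty ye^{-y}\phi(y/n)\,dy$. Restricting this integral to $[1,2]$ shows that
\begin{equation}\label{low}
N^2\sigma^2\ge c\min(L,N).
\end{equation}
So $\sigma\ge c/N$, and $N\to\infty$.

Each summand of $\phi$ is non-increasing if $L_i\ge2$, and lies in $[1/2,1]$ if $L_i=1$. Hence $\sigma^2(N/4)\le32\sigma^2$. Using $y^{p-2}\le(p-2)!\,(4/N)^{p-2}e^{Ny/4}$ in \eqref{cum}, we obtain
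\begin{equation}\label{cumb}
|c_p(n)|\le p!\,(C/N)^{p-2}\sigma^2\qquad(p\ge3,\ N/2\le n\le N).
\end{equation}
The kurtosis of $\log\xi_N$ is therefore bounded, which implies $\PP(\log\xi_N>\mu)\ge c$. Thus Proposition \ref{P3} applies whenever $u$ is below an absolute constant.

\medskip\noindent
\emph{Reduction to one estimate.} Let $\beta(n)=\PP(\xi_n\xi_n'>r^2)$, where $\xi_n'$ is an independent copy of $\xi_n$. The function $\beta$ is increasing, $\beta(N)\le2u$, and $\beta(j)\le b_{j,j+1}\le\beta(j+1)$. Hence
$$
-\log\Pi(r)={1+O(u)\over2}\int_0^N\beta(n)\,dn+O(u).
$$
We claim that, uniformly for $\sigma^{3/5}\le u\le\sigma^{2/5}$,
\begin{equation}\label{claim}
{1\over2}\int_0^N\beta(n)\,dn=(1+o(1))Ku^2+o(1),\qquad K={\sqrt\pi\over4\gamma^2\sigma}.
\end{equation}

Assume this for now, and split the integral \eqref{ph}. By \eqref{prod}, the range $u<\sigma^{3/5}$ contributes $O(\sigma^{3/5})$. The range $u>\sigma^{2/5}$ contributes at most $G(r_0,r_0)$, where $u(r_0)=\sigma^{2/5}$, and this is $O(\exp(-c\sigma^{-1/5}))$. In the remaining range we use $f_N(r)\,dr=-du$. The result is
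$$
p_N^X\sim\int_0^\infty e^{-Ku^2}\,du=\gamma\,(\pi\sigma^2)^{1/4},
$$
as required. By passing to subsequences, it suffices to prove \eqref{claim} in two cases.

\medskip\noindent
\emph{The case $L>(\log N)^4$.} Here $\gamma\to1$, and $N\sigma\ge c(\log N)^2$ by \eqref{low}. Let $Q$ be the standard Gaussian tail. We use Cram\'er's theorem in its cumulant form \cite[Lemma 2.3]{SS91}. It states that if a standardised variable $Z$ has cumulants bounded in modulus by $p!\,\delta^{p-2}$ for $p\ge3$, with $\delta\to0$, then $\PP(Z>t)\sim Q(t)$ uniformly for $0\le t=o(\delta^{-1/3})$.

By \eqref{cumb} and $\sigma(n)\ge\sigma$, this applies to the standardisations of $\log\xi_n$ and $\log(\xi_n\xi_n')$ for $N/2\le n\le N$, with $\delta=C/(N\sigma)$. It covers all $t=O(\sqrt{\log N})$. With $t=(\log r-\mu)/\sigma$, it follows that in the range of \eqref{claim} we have $t\to\infty$, $t\le2\sqrt{\log N}$ and $u\sim Q(t)$.

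Let $0\le v\le v_0=3\sqrt{\log N}/\sigma$, and note that $v_0\log N/N\to0$. Since $\mu'(n)=\sigma^2(n)$ and $(\sigma^2)'(n)=c_3(n)$, the bound \eqref{cumb} gives
$$
{\log r-\mu(N-v)\over\sigma(N-v)}=(t+v\sigma)\big(1+O(v_0/N)\big).
$$
Hence $\beta(N-v)\sim Q(\sqrt2(t+v\sigma))$ uniformly. The values $n<N-v_0$ contribute at most $N\beta(N-v_0)=o(1)$ to the integral. Finally,
$$
{1\over2}\int_0^{v_0}Q\big(\sqrt2(t+v\sigma)\big)\,dv
\sim{e^{-t^2}\over8\sqrt\pi\,\sigma t^2}\sim{\sqrt\pi\over4\sigma}\,Q(t)^2 ,
$$
which proves \eqref{claim}.

\medskip\noindent
\emph{The case $L\le(\log N)^4$.} Now $\phi(y)=a(1+O(Ly))$, so $\sigma\sim\sqrt a/N$. Also $-\mu=\int_0^\infty e^{-Ny}\phi(y)\,dy\le L/N$, so $x=-N\log r$ lies in $(0,L]$.

Let $Y_b$ denote a gamma variable of shape $b$ and rate $1$. The density of $-\log\xi_{n,i}$ at $y$, divided by that of $Y_{L_i/2}/n$, equals
$$
{\Gamma((n+L_i)/2)\over\Gamma(n/2)\,(n/2)^{L_i/2}}\Big({1-e^{-2y}\over2y}\Big)^{L_i/2-1}
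=\exp O(L_i^2/n+L_iy)\qquad(n\ge1).
$$
On the events defining $u$ and $\beta(n)$, every such $y$ is at most $2L/N$. Therefore $u\sim\PP(Y_a<x)$, and $\beta(n)\sim\PP(Y_{2a}<2nx/N)$ uniformly for $\sqrt N\le n\le N$. Both sides of the last relation increase with $n$, so the range $n<\sqrt N$ is negligible in their integrals. The series for the incomplete gamma function now gives
\begin{align*}
u&\sim{e^{-x}x^a\over\Gamma(a+1)}\,S_1,& S_1&=\sum_{k\ge0}{x^k\over(a+1)_k},\\
\int_0^N\beta(n)\,dn&\sim{Ne^{-2x}(2x)^{2a}\over\Gamma(2a+2)}\,S_2,& S_2&=\sum_{k\ge0}{(k+1)(2x)^k\over(2a+2)_k}.
\end{align*}

Put $\rho=x/(a+1)$ and $\epsilon=\rho^2/((a+1)(1-\rho)^2)$. Since $\PP(Y_a<x)\to0$, we have $\rho<1$ and $\epsilon\to0$. Indeed, $x\to0$ along subsequences on which $a$ is bounded, while $(a-x)/\sqrt a\to\infty$ along those on which $a\to\infty$, by the central limit theorem.

Both $x^k/(a+1)_k$ and $(2x)^k/(2a+2)_k$ lie between $\rho^k(1-k(k-1)/(a+1))$ and $\rho^k$. Summing gives $S_1=(1+O(\epsilon))/(1-\rho)$ and $S_2=(1+O(\epsilon))/(1-\rho)^2$, so $S_2\sim S_1^2$. By the duplication formula,
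$$
{1\over2}\int_0^N\beta(n)\,dn\sim{N\sqrt\pi\,\Gamma(a+1)\over4\,\Gamma(a+3/2)}\,u^2\sim Ku^2 .
$$
This proves \eqref{claim}, and hence the theorem.
\end{proof}

\section{The Rightmost Eigenvalue of a Real Ginibre Matrix}\label{S4}

\subsection{Pfaffian formula}

In this section $X=X_N$ is a single real Ginibre matrix. Then \eqref{jpdf} holds with \cite{LS91,Ed97}
$$
w(x)=e^{-x^2/2},\qquad\omega(dz)=2e^{y^2-x^2}{\rm erfc}(\sqrt2\,|y|)\,dx\,dy,\qquad
C_N^{-1}=\prod_{j=1}^N2^{j/2}\Gamma(j/2),
$$
where $z=x+iy$. We use this formula for $\omega$ in both half planes. Define
$$
e_n(\zeta)=\sum_{l=0}^n{\zeta^l\over l!},\qquad
\kappa_N(z,z')={(z'-z)\,e_{N-2}(zz')\over2\sqrt{2\pi}},\qquad
g(z)={z^{N-1}\over2^{N/2}\Gamma(N/2)} .
$$
For $N=n+2k$ of either parity, one has the polynomial identity
\begin{equation}\label{char}
{C_N\over C_n}\,\Delta(\zeta_1,\dots,\zeta_{2k})\,\EE\prod_{j=1}^{2k}\det(\zeta_j-X_n)
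=\Pf[\kappa_N(\zeta_i,\zeta_j)]_{i,j=1}^{2k}.
\end{equation}
In view of \eqref{jpdf}, this is the formula of \cite{SW08,FM09} for the correlations of the complex eigenvalues. It also follows from the dual Cauchy identity and the Schur function averages of \cite{SK09}.

Write $\kappa=\kappa_N$, and for $x>0$ put
\begin{equation}\label{kx}
\kappa^x(z,z')=\kappa(z,z')-{\kappa(z,x)g(z')-\kappa(z',x)g(z)\over g(x)} .
\end{equation}
Let $\Omega_x=\{z\notin\mathbb R:\re z>x\}$, let $\Omega_x^+$ be its upper half, and let $Z(x)$ count the eigenvalues in $\Omega_x^+$. For an antisymmetric polynomial kernel $H$, define the finite sum
$$
\Phi_x[H]=\sum_{k\ge0}{i^k\over k!}\int_{(\Omega_x^+)^k}\Pf[H(\zeta_j,\zeta_l)]_{j,l=1}^{2k}\prod_{j=1}^k\omega(dz_j),
\qquad\zeta=(\bar z_1,z_1,\dots,\bar z_k,z_k).
$$
We count real eigenvalues with alternating signs, a device related to the spin variables of \cite{TZ14}. Let $\varepsilon(\lambda)$ be $+1$ or $-1$ according as the number of real eigenvalues exceeding $\lambda$ is even or odd.

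\begin{prop}\label{P4}
We have $\PP(Z(x)=0)=\Phi_x[\kappa]$. Moreover, for $0<x_0<x_1$, the sum
$$
S=\sum_{x_0<\lambda<x_1}\varepsilon(\lambda)\,\chi_{Z(\lambda)=0}
$$
over real eigenvalues $\lambda$ satisfies
\begin{equation}\label{ES}
\EE S=\int_{x_0}^{x_1}g(x)w(x)\,\Phi_x[\kappa^x]\,dx .
\end{equation}
\end{prop}

\begin{proof}
Write $\chi_{Z=0}=\sum_k(-1)^k\binom Zk$. The first formula then follows from \eqref{jpdf} and \eqref{char}, since $|\Delta(\zeta)|=(-i)^k\Delta(\zeta)$.

For the second, single out in \eqref{jpdf} one real eigenvalue $x$ and $k$ conjugate pairs. The factor $\varepsilon(x)$ is the sign of the product of the differences between $x$ and the other eigenvalues, so it removes an absolute value. With $n=N-2k-1$ and $\zeta_{2k+1}=x$, the signed intensity relative to $w(x)\,dx\prod_j\omega(dz_j)$ is $(-i)^k$ times
\begin{equation}\label{odd}
{C_N\over C_n}\,\Delta(\zeta_1,\dots,\zeta_{2k+1})\,\EE\prod_{j=1}^{2k+1}\det(\zeta_j-X_n).
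\end{equation}

Apply \eqref{char} with $N+1$ in place of $N$, and take the coefficient of $\zeta_{2k+2}^N$. Since $C_{N+1}/C_{N-1}=1/(2\sqrt{2\pi}\,(N-1)!)$, this identifies \eqref{odd} as the Pfaffian of $[\kappa_{N+1}(\zeta_j,\zeta_l)]$ bordered by $[g(\zeta_j)]$.

The difference $\kappa_{N+1}-\kappa_N$ is a multiple of $g(z)z'^N-z^Ng(z')$. It is removed by row and column operations with the border. The resulting Pfaffian has degree at most $N-1$ in each variable and is antisymmetric, so it vanishes when $2k+1>N$. Taking the Schur complement of its last $2\times2$ block gives $g(x)\Pf[\kappa^x(\zeta_j,\zeta_l)]_{j,l=1}^{2k}$. This proves \eqref{ES}.
\end{proof}

\subsection{The limit $N\to\infty$}

\begin{thm}\label{T2}
For a real Ginibre matrix $X$, as $N\to\infty$,
$$
\tilde p_N^X\sim\sqrt{\pi\over2}\,\Big({\log N\over8N}\Big)^{1/8}.
$$
\end{thm}

\begin{proof}
Write $x=\sqrt N+t$. Let $x_0$ and $x_1$ correspond to $t_0=(\frac19\log N)^{1/2}$ and $t_1=(\frac17\log N)^{1/2}$. All estimates below are uniform for $t_0\le t\le t_1$.

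Let $T$ be the finite rank operator on $L^2(\Omega_x,\omega)$ with kernel $-i\sgn(\im z)H(\bar z,z')$. The sum $\Phi_x$ is a Fredholm Pfaffian, so $\Phi_x[\tau H]^2=\det(\mathbb I-\tau T)$ \cite{Ra00}. Following the logarithm continuously for $0\le\tau\le1$ gives
\begin{equation}\label{HS}
\log\Phi_x[H]=-\tfrac12\tr T+O(\|T\|_{\rm HS}^2)\qquad\text{if }\|T\|_{\rm HS}\le\tfrac12 .
\end{equation}

\medskip\noindent
\emph{Bounds on the kernel.} For $|\zeta|>N$ we have
$$
e_{N-2}(\zeta)={\zeta^{N-2}\over(N-2)!}\sum_{l\ge0}d_l\,(N/\zeta)^l,\qquad
d_l=\prod_{j=0}^{l-1}{N-2-j\over N}.
$$
The $d_l$ decrease from $1$ to $0$, so summation by parts bounds the sum by $2/|1-N/\zeta|$. Thus, for $|z|,|z'|\ge x$,
\begin{equation}\label{kb}
|\kappa(z,z')|\le{C\,|zz'|^{N-1}\over\sqrt N\,(N-2)!}\,\theta(z,z'),\qquad
\theta(z,z')={\sqrt N\,|z-z'|\over|zz'-N|}.
\end{equation}
Also $d_l\ge1-2l^2/N$, which for $|z|\ge x$ gives
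\begin{equation}\label{diag}
e_{N-2}(|z|^2)={|z|^{2N-2}\,(1+O(t^{-2}))\over(N-2)!\,(|z|^2-N)} .
\end{equation}

Put $\nu(dz)=|z|^{2N-2}\omega(dz)/(\sqrt N(N-2)!)$. Write $z=\sqrt N+s+iy$ and $\rho=|z|-\sqrt N$, so that $\rho\ge s>t$ on $\Omega_x$. By Stirling's formula,
\begin{equation}\label{stir}
{|z|^{2N-2}e^{-|z|^2}\over\sqrt N\,(N-2)!}\sim{e^{-2\rho^2}\over\sqrt{2\pi}}\qquad(0\le\rho\le\log N),
\end{equation}
and the left side is at most $Ce^{-\rho^2}$ for all $\rho\ge0$. Since $\theta\le|z-z'|$, points with $\rho>\log N$ contribute less than any power of $N$ to each integral below. We discard them.

On the remaining set, $y^2\le C\sqrt N\log N$ and
\begin{equation}\label{rho}
\rho=s+{y^2\over2\sqrt N}+O\Big({\log^2N\over\sqrt N}\Big).
\end{equation}
As $e^{2y^2}{\rm erfc}(\sqrt2|y|)\le C/(1+|y|)$, we obtain
\begin{equation}\label{nu}
\nu(dz)\le{C\,e^{-2s^2-y^2/\sqrt N}\over1+|y|}\,ds\,dy,\qquad\nu(\Omega_x)\le Ce^{-2t^2}\log N .
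\end{equation}

Next, $|zz'|-N\ge\sqrt N$ and $\im(zz')=\sqrt N\,(y+y'+o(1))$. Hence $|zz'-N|\ge c\sqrt N(1+|y+y'|)$. Together with $|z-z'|\le\log N+|y+y'|+2\min(|y|,|y'|)$, this gives
\begin{equation}\label{th}
\theta(z,z')^2\le C\log^2N\,\Big(1+{|yy'|\over(1+|y+y'|)^2}\Big).
\end{equation}
For $H=\kappa$, the bounds \eqref{kb}, \eqref{nu} and \eqref{th} now yield
$$
\|T\|_{\rm HS}^2\le C\iint\theta^2\,d\nu\,d\nu\le CN^{1/4}e^{-4t^2}\log^4N\to0 .
$$

The bound \eqref{th} also holds at $z'=x$, where $y'=0$. So the second term of \eqref{kx} is at most $C\log N\,|zz'|^{N-1}/(\sqrt N(N-2)!)$ in modulus. Its contributions to the trace and to the Hilbert--Schmidt norm are $O(\nu(\Omega_x)\log N)=o(1)$. From \eqref{HS} we conclude that
\begin{equation}\label{Poi}
\Phi_x[\kappa^x]\sim\Phi_x[\kappa]\sim e^{-\Lambda(x)},\qquad
\Lambda(x)=\int_{\Omega_x^+}-i\kappa(\bar z,z)\,\omega(dz).
\end{equation}

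\medskip\noindent
\emph{Evaluation of $\EE S$.} By \eqref{diag} and \eqref{stir}, the integrand of $\Lambda$, taken with respect to $ds\,dy$, is asymptotic to
$$
\sqrt{2/\pi}\;y\,e^{2y^2}{\rm erfc}(\sqrt2y)\cdot{e^{-2\rho^2}\over2\sqrt{2\pi}\,\rho}.
$$
The first factor is bounded and tends to $1/\pi$ as $y\to\infty$. Use \eqref{rho}, measure $s-t$ in units of $1/t$, and measure $y$ in units of $N^{1/4}/\sqrt t$. Dominated convergence gives
\begin{equation}\label{Lam}
\Lambda(x)\sim{e^{-2t^2}\over2\pi\sqrt{2\pi}\,t}\cdot{1\over4t}\int_0^\infty e^{-2ty^2/\sqrt N}\,dy
={N^{1/4}e^{-2t^2}\over32\pi\,t^{5/2}} .
\end{equation}
On the other hand $gw$ is half the density of a $\chi_N$ variable, so
$$
\tilde u(x):=\int_x^\infty g(y)w(y)\,dy\sim{e^{-t^2}\over4\sqrt\pi\,t},\qquad\text{and hence}\qquad
\Lambda(x)\sim{N^{1/4}\over2\sqrt t}\,\tilde u(x)^2 .
$$

Let $t_*=(\frac18\log N)^{1/2}$ and $K_*=N^{1/4}/(2\sqrt{t_*})$. In \eqref{ES} change variables to $v=\sqrt{K_*}\,\tilde u(x)$. The limits of integration tend to $0$ and $\infty$. For fixed $v$ we have $t/t_*\to1$, and $t/t_*$ is bounded above and below throughout. By \eqref{Poi} and dominated convergence,
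\begin{equation}\label{ESa}
\EE S\sim K_*^{-1/2}\int_0^\infty e^{-v^2}\,dv=\sqrt{\pi\over2}\,\Big({\log N\over8N}\Big)^{1/8}.
\end{equation}

\medskip\noindent
\emph{Comparison with $\tilde p_N^X$.} Let $R_0$ and $R_1$ count the real eigenvalues exceeding $x_0$ and $x_1$. The non-zero terms of $S$ are consecutive and alternate in sign, so $|S|\le1$. If $R_0\le1$, $R_1=0$ and $Z(x_0)>0$, then $S$ is almost surely the indicator that the rightmost eigenvalue is real. Therefore
$$
|\tilde p_N^X-\EE S|\le2\,\PP(R_0\ge2)+2\,\EE R_1+2\,\PP(Z(x_0)=0).
$$

By Proposition \ref{P4}, \eqref{Poi} and \eqref{Lam}, the last probability is $\exp(-N^{1/36+o(1)})$. The density of real eigenvalues at $x>0$ is \cite{EKS94}
$$
{e^{-x^2}e_{N-2}(x^2)\over\sqrt{2\pi}}+g(x)w(x)\,\PP(\chi_{N-1}\le x).
$$
By \eqref{diag} and \eqref{stir}, the integral of the first term over $(x_0,\infty)$ is $O(N^{-2/9})$. Thus $\EE R_1\le\tilde u(x_1)+O(N^{-2/9})=O(N^{-1/7})$.

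The case $k=0$ of \eqref{odd} shows that the density of real eigenvalues counted with the sign $\varepsilon$ is $gw$. Hence
$$
2\,\PP(R_0\ge2)\le\EE\sum_{\lambda>x_0}(1-\varepsilon(\lambda))=O(N^{-2/9}).
$$
All three errors are $o(N^{-1/8})$, so the theorem follows from \eqref{ESa}.
\end{proof}

\section{Some special cases}\label{S5}

To apply Theorem \ref{T1} we use $\sigma^2=\frac14\sum_i\big(\psi'(N/2)-\psi'((N+L_i)/2)\big)$, where $\psi$ is the digamma function.

\subsection*{$\bullet$\ \ $\boldsymbol{L_1=\dots=L_m=\infty}$}

For a product of $m$ Ginibre matrices, $\sigma^2\sim m/(2N)$. Hence for any $m=o(N)$,
$$
p_N^X\sim\Big({\pi m\over2N}\Big)^{1/4}.
$$
The case $m=1$ is the first formula in \eqref{main1}, and it identifies the power law observed in \cite{AS06}. By the symmetry $X\mapsto-X$, positive and negative leading eigenvalues each account for half of this probability.

\subsection*{$\bullet$\ \ $\boldsymbol{m=1,\ L\to\infty}$}

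For a single truncation, with $N$ and $L$ tending to infinity at any relative rate,
$$
p_N^X\sim\Big({\pi L\over2N(N+L)}\Big)^{1/4}.
$$

\subsection*{$\bullet$\ \ $\boldsymbol{L_1+\dots+L_m=L}$ fixed}

Here the exponent changes from $1/4$ to $1/2$:
$$
p_N^X\sim\Big({\sqrt\pi\,\Gamma((L+3)/2)\over N\,\Gamma(L/2+1)}\Big)^{1/2}.
$$
In particular, deleting one row and one column from a Haar orthogonal matrix gives $p_N^X\sim\sqrt{2/N}$.

\subsection*{$\bullet$\ \ $\boldsymbol{N=2,3}$}

Proposition \ref{P2} and \eqref{ph} give the exact values
$$
p_2^X=\PP(\xi_1<\xi_2),\qquad
p_3^X=\PP(\xi_2<\xi_3,\ \xi_1\xi_2<\xi_3^2)+\PP(\xi_1<\xi_2,\ \xi_2\xi_3<\xi_1^2).
$$
For one Ginibre matrix the first is $1/\sqrt2$, in agreement with \cite{Ed97}. For $m=1$ and $L=2$, the variable $-\log\xi_n$ is exponential with rate $n$. We then find $p_2^X=2/3$ and $p_3^X=4/7+1/21=13/21$.

\end{document}
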